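\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathrm{K}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Baryogenesis and\\ the erasure of initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gauge interactions are known to make thermal leptogenesis independent of the initial heavy neutrino abundance, but initial flavour and chiral asymmetries generally survive. We show that all of them are erased in a Pati-Salam model with a gauged SO(3) family symmetry. From the linearized, flavour covariant Boltzmann equations with finite reaction rates we derive an exponential bound on the influence of the initial state. The bound needs neither strong washout nor a special flavour structure, and the lightest neutrino may be massless. An analytical estimate indicates that hierarchical leptogenesis remains viable.
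\end{abstract}

\section{Introduction}
The excess of matter over antimatter is measured to be \cite{planck}
\begin{equation}
Y_B=\frac{n_B}{s}=8.7\times10^{-11}\;,
\end{equation}
where $s$ is the entropy density. Sphalerons \cite{krs} tie it to $B-L$ through $Y_B\approx\frac{28}{79}Y_{B-L}$ \cite{ht}, so the number to be explained is $Y_{B-L}\approx2.5\times10^{-10}$. In the mechanism of Fukugita and Yanagida \cite{fy} it comes from the decays of heavy Majorana neutrinos $N_j$.

This is a prediction only if it does not depend on the state in which inflation left the plasma. Pl\"umacher \cite{pl} showed that the $Z'$ boson of an SO(10) subgroup thermalizes the heavy neutrinos and thereby removes the dependence on their initial abundance (see also \cite{rr}). With a single lepton flavour, strong washout also removes an initial $B-L$ asymmetry \cite{bdp}.

With three flavours this is no longer true, because each $N_j$ acts on only some directions in flavour space \cite{flav}. Bertuzzo, Di Bari and Marzola \cite{bdm} found that, among hierarchical spectra, a single pattern combines leptogenesis with complete washout. It has $M_1\ll10^9\GeV$, and the asymmetry is produced by $N_2$ in the tau flavour. For large initial asymmetries, and barring fine tuning, it also needs a lightest neutrino mass above about $10\,$meV \cite{dkr}. Recent work is described in \cite{dh}. Moreover, the plasma has further approximately conserved charges, such as right-handed electron number. Domcke et al.\ \cite{washin} showed that washout processes convert these into $B-L$, so that strong washout does not by itself erase the initial conditions.

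The idea of ref.~\cite{pl} can be extended to all of these charges. Two of the ingredients are known. Aristizabal Sierra, Losada and Nardi \cite{lfe} studied the equilibration of lepton flavours by new interactions. The washout by right-handed $W$ bosons has been studied as an obstacle to leptogenesis \cite{wr}. We show that the gauge bosons of the Pati-Salam group \cite{ps} and of an SO(3) family symmetry \cite{wz}, together with standard model reactions, leave no charge conserved except hypercharge.

Counting charges is not enough, since sphalerons are not much faster than the expansion at the relevant temperatures. We therefore keep all rates finite. For the spectrum of section \ref{params}, two initial states give final asymmetries which differ by at most
\begin{equation}
|\Delta Y_{B-L}|\le10^{-2}\,\|x_i\|\,
\exp\left(2.2-\frac{3.8\times10^{12}\GeV}{M_3}\right).\label{main}
\end{equation}
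Here $\|x_i\|$ measures the difference between the initial states, and $\|x_i\|=1$ admits initial asymmetries of order $10^{-2}$. The bound holds for every Dirac mass matrix with effective masses $\tilde m_{1},\tilde m_2\ge1.1\times10^{-4}\eV$, and eq.~(\ref{thm}) below has no such restriction. We know of no earlier bound, in any model, which covers the neutrino abundances and all flavour and chiral asymmetries together.

Section \ref{kin} sets up the Boltzmann equations, and section \ref{model} gives the model and its reaction rates. In section \ref{results} we prove the bound and compare it with the fastest erasure that sphalerons allow. We then estimate the asymmetry generated with realistic mass matrices.

\section{Boltzmann Equations}\label{kin}
We consider a homogeneous, radiation dominated plasma without hypermagnetic helicity. The number of degrees of freedom is held fixed, so that
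\begin{equation}
H=T^2/M_0\;,\qquad M_0=7\times10^{17}\GeV\;.
\end{equation}
We make the customary approximations. Each species is in kinetic equilibrium, and the equations are linearized in the chemical potentials. Heavy particles and their decays are described by Maxwell-Boltzmann statistics and vacuum masses. Their masses are far enough apart that coherence between them can be neglected. Our bounds are statements about the equations so defined.

For a species $s$ let $x_s=\mu_s/T$, and write its excess density as $q_sT^3/6$ with $q_s=\chi_sx_s$. For the fermion multiplets $\psi=Q,u,d,l,e$, the $x_\psi$ are hermitian $3\times3$ matrices in family space, and $\chi_\psi=6,3,3,2,1$. For the Higgs doublet $\phi$, which has hypercharge $+1/2$, $\chi_\phi=4$. For $n$ internal states of mass $M$,
\begin{equation}
\chi=\frac{3n}{\pi^2}z^2\K_2(z)\;,\qquad
-\dot\chi=\frac{3n}{\pi^2}z^3\K_1(z)H\;,\qquad z=\frac MT\;.\label{chi}
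\end{equation}
We keep the asymmetries $x_W$ and $x_X$ of the charged heavy gauge bosons $W$ ($n=6$) and $X$ ($n=18$). The total abundances of all gauge bosons are in equilibrium. Each helicity state $h$ of $N_j$ ($n=1$) has its own variable $\nu_{jh}=n_{jh}/n^{eq}_{jh}-1$. We define
\begin{equation}
\|x\|^2=\sum_\psi\chi_\psi\tr x_\psi^2+4x_\phi^2+\chi_Wx_W^2+\chi_Xx_X^2
+\sum_{j,h}\chi_j\nu_{jh}^2\;.\label{norm}
\end{equation}

The expansion drives the heavy neutrinos out of equilibrium through an inhomogeneous term, which is the same for all solutions. From now on $x$ denotes the \emph{difference} of two solutions, so this term drops out.

Let $\gamma_{ba}$ be the equilibrium reaction density for a transition $a\to b$, and let $A_a$ be the sum of the $x_s$ in the state $a$. The transition changes $\sum_sx_sq_s$, at fixed $x_s$, at the rate $6\gamma_{ba}A_a(A_b-A_a)/T^3$. Unitarity gives $\sum_b\gamma_{ba}=\sum_b\gamma_{ab}$, whether or not $CP$ is conserved \cite{kw}. Hence
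\begin{equation}
\sum_sx_s\dot q_s=-D\;,\qquad D=\sum_{\{a,b\}}C_{ab}\,(A_a-A_b)^2\;,\qquad
C_{ab}=\frac{3(\gamma_{ab}+\gamma_{ba})}{T^3}\;.\label{D}
\end{equation}
This is the linearized $H$-theorem. Real intermediate states are counted as decays and inverse decays, and we take the remaining coefficients $C_{ab}$ to be non-negative, as usual. Sphalerons and Yukawa reactions contribute terms of the same form \cite{demy}. A decay channel of width $\Gamma$ has
\begin{equation}
C=\frac{3}{\pi^2}z^2\K_1(z)\,\Gamma\label{Cdec}
\end{equation}
per internal state of the decaying particle. Since $\|x\|^2=\sum_sq_s^2/\chi_s$, we obtain
\begin{equation}
\frac12\frac{\dd}{\dd t}\|x\|^2=-D+\frac12\sum_s(-\dot\chi_s)\,x_s^2\;.\label{lyap}
\end{equation}

Eq.~(\ref{lyap}) also holds for the flavour covariant equations \cite{sr}. At any instant we may choose bases in which the $x_\psi$ are diagonal. Only the diagonal elements of $\dot q_\psi$ then enter $\tr(x_\psi\dot q_\psi)$. These obey ordinary Boltzmann equations, with the couplings taken in that basis. Flavour oscillations are described by commutators with $x_\psi$ and do not contribute to the trace.

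Any reaction may be omitted from $D$ when we only want a lower bound on it. We will also use that a weighted mean of squares is at least the square of the mean. This allows us to replace the eigenvalues of $x_\psi$ by its expectation value in the flavour state that takes part in a reaction.

\section{The model}\label{model}
\subsection{Gauge and Yukawa couplings}
The gauge group is
\begin{equation}
\mathrm{SU}(4)_C\times\mathrm{SU}(2)_L\times\mathrm{SU}(2)_R\times\mathrm{SO}(3)_F
\;\subset\;\mathrm{SO}(10)\times\mathrm{SO}(3)_F\;.
\end{equation}
The fermions form one $(16,3)$, which is free of anomalies. The group is broken to that of the standard model at an intermediate scale, and we only consider the broken phase.

The heavy gauge bosons are the charged boson $W$ of SU$(2)_R$, the leptoquark $X$, a $Z'$, and three family bosons $A^a$. Their couplings are
\begin{align}
{\cal L}={}&\frac{g_R}{\sqrt2}W^+_\mu\left(\bar u_R\gamma^\mu d_R+\bar\nu_R\gamma^\mu e_R\right)
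+\frac{g_4}{\sqrt2}X_\mu\left(\bar l_L\gamma^\mu Q_L+\bar e_R\gamma^\mu d_R+\bar\nu_R\gamma^\mu u_R\right)+\mbox{h.c.}\nonumber\\
&+g_FA^a_\mu\sum_\psi\bar\psi\gamma^\mu T^a\psi\;,\qquad (T^a)_{bc}=-i\epsilon_{abc}\;.\label{lag}
\end{align}
The first line is summed over families, and the last sum includes $\nu_R$. The $A^a$ are mass eigenstates, and we neglect their mixing with the $Z'$. Matching to the standard model near $10^{11}\GeV$ gives $g_R\approx0.48$ and $g_4\approx0.63$. We take $g_F\ge g_R$.

The Majorana masses $M_j$ come from $(10,1,3)$ scalars, and the other Yukawa couplings from bidoublets in several representations of SO$(3)_F$. We treat the resulting matrices as free parameters. All scalars except $\phi$ are assumed to be too heavy to be present in the plasma. As in \cite{pl} we use effective masses formed from the Dirac mass matrix $m_D$,
\begin{equation}
\tilde m_j=\frac{(m_D^\dagger m_D)_{jj}}{M_j}\;,\qquad
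k_j=\frac{\tilde m_j}{1.09\times10^{-3}\eV}\;.
\end{equation}
The width for $N_j\to l\phi,\bar l\bar\phi$ is then $k_jH(T=M_j)$.

We assume
\begin{equation}
M_1,M_2\le\tfrac12M_W\;,\qquad M_3\ge1.2\,M_W\;,\qquad
T\le T_i\le\min\left(\tfrac13M_W,\tfrac13M_X,10^{12}\GeV\right),\label{ass}
\end{equation}
where $T_i$ is the temperature at which the initial conditions are given. By eq.~(\ref{chi}),
\begin{equation}
\chi_W\le1.01\;,\qquad\chi_X\le3.03\;,\qquad\chi_1,\chi_2\le0.608\;,\qquad\chi_3\le0.17\;.\label{chib}
\end{equation}

We split $x_\psi=\psi\,{\bf1}+\hat x_\psi$ into a family average, denoted by the particle symbol, and a traceless part. The size of the traceless parts is
\begin{equation}
f^2=\sum_\psi\chi_\psi\tr\hat x_\psi^2\;.
\end{equation}
For a gauge boson $V$ with coupling $g_V$ and $z_V=M_V/T$ we abbreviate
\begin{equation}
\omega_V=\frac{g_V^2\,T}{16\pi^3}\,z_V^3\K_1(z_V)\;.\label{omega}
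\end{equation}
This is eq.~(\ref{Cdec}) for the width $g_V^2M_V/48\pi$.

\subsection{Reaction rates for lepton number violating processes}
Weak sphalerons, with Chern-Simons diffusion rate $\Gamma_{ws}$, contribute
\begin{equation}
C_wa_w^2\;,\qquad a_w=3Q+l\;,\qquad C_w=27\,\Gamma_{ws}/T^3\;.\label{ws}
\end{equation}
The coefficient follows from the response coefficient $\Gamma_{ws}/2$ \cite{demy} and the sum $3a_w$ over families.

Through $W$, each $N_j$ couples to one normalized combination $e_j$ of the right-handed charged leptons. Let $\hat e_j$ be the expectation value of $\hat x_e$ in this state, and put
\begin{equation}
b_j=e+\hat e_j+x_W\;.
\end{equation}

The heaviest neutrino decays into $e_3^-W^+$ and $e_3^+W^-$ with the total width
\begin{equation}
\frac{g_R^2M_3}{32\pi}\,\Phi\;,\qquad\Phi=\frac{(1-r)^2(1+2r)}{r}\;,\qquad r=\frac{M_W^2}{M_3^2}\;.
\end{equation}
By rotational invariance the two $CP$ averaged rates are equal for each helicity. The terms $(\nu_{3h}-b_3)^2$ and $(\nu_{3h}+b_3)^2$ therefore have equal weights, and the contribution to $D$ is at least
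\begin{equation}
2\omega_3b_3^2+\omega_3\sum_h\nu_{3h}^2\;,\qquad
\omega_3=\frac{3\Phi}{2}\,\frac{g_R^2T}{16\pi^3}\,z_3^3\K_1(z_3)\;.\label{N3}
\end{equation}
This process violates $B-L$ and does not involve $m_D$.

The two lighter neutrinos are produced in $W$ decays. The phase space factor is $\beta_j=(1-r_j)^2(1+r_j/2)\ge0.63$, with $r_j=M_j^2/M_W^2$. If $W^+$ yields helicity $h$ with probability $p$, then $W^-$ does so with probability $1-p$. Each state $(j,h)$ thus contributes at least
\begin{equation}
3\beta_j\omega_W\left[p(\nu_{jh}-b_j)^2+(1-p)(\nu_{jh}+b_j)^2\right]
\ge1.89\,\omega_W\,\rho_{jh}^2\;,\label{N12}
\end{equation}
where $\rho_{jh}=\nu_{jh}-\sigma_{jh}b_j$ and $\sigma_{jh}=2p-1$. We will only need $|\sigma_{jh}|\le1$.

Finally, the argument used for $N_3$ applies to the Yukawa decays of $N_1$ and $N_2$. They contribute at least
\begin{equation}
\chi_j\,\frac{\K_1(z_j)}{\K_2(z_j)}\,k_jz_j^2H\sum_h\nu_{jh}^2\;.\label{yuk}
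\end{equation}

\subsection{Reaction rates for lepton number conserving processes}
Strong sphalerons and the top Yukawa coupling contribute at least
\begin{equation}
C_sa_s^2+C_ta_t^2\;,\qquad a_s=2Q-u-d\;,\qquad a_t=Q+x_\phi-u+\hat t\;.\label{st}
\end{equation}
Here $C_s=27\,\Gamma_{ss}/T^3$, and $\hat t$ is the difference between the expectation values of $\hat x_Q$ and $\hat x_u$ in the top quark states.

The six states of $W$ have nine quark channels each. The eighteen states of $X$ have six left-handed channels and three right-handed channels without neutrinos. Together they give at least
\begin{gather}
54\,\omega_Wa_q^2+108\,\omega_Xa_L^2+54\,\omega_Xa_R^2\;,\label{WX}\\
a_q=x_W-u+d\;,\qquad a_L=x_X-l+Q\;,\qquad a_R=x_X-e+d\;.\nonumber
\end{gather}

The decay $A^a\to\psi_i\bar\psi_k$ has the width $\chi_\psi g_F^2|T^a_{ik}|^2M_a/24\pi$. In the eigenbasis of $x_\psi$,
\begin{equation}
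\sum_{i,k}|T^a_{ik}|^2(x_i-x_k)^2=\tr\left([T^a,x_\psi]^\dagger[T^a,x_\psi]\right).
\end{equation}
The commutator with $T^a$ acts on traceless matrices as an angular momentum $J_a$ with $J=1$ or $2$. In these representations $J_1^2+J_2^2=J(J+1)-J_3^2\ge1$. Two family bosons, with three polarizations each, therefore contribute at least
\begin{equation}
6\,\omega_Ff^2\;,\label{fam}
\end{equation}
where $\omega_F$ is the smaller of their two values of (\ref{omega}). Their masses must differ by more than their widths, so that they act as separate particles. No SO(10) gauge interaction can replace this term, since all of those commute with family rotations.

\section{Results}\label{results}
\subsection{Constraints on the chemical potentials}
Let $D_0$ be the sum of eqs.~(\ref{ws}), (\ref{N3}), (\ref{N12}), (\ref{st}), (\ref{WX}) and (\ref{fam}). For later use we reduce the coefficients of $a_q^2$, $a_L^2$ and $\nu_{3h}^2$ in $D_0$ by one percent. We now show that $D_0$ controls every component of $x$. The method is that of adding resistances in series, which is familiar from Markov chains \cite{ds}.

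Let $y$ be the vector in which each $x_s$ equals the hypercharge of $s$. The plasma is neutral, so $x$ is orthogonal to $y$ in the metric (\ref{norm}). It follows that $\|x\|\le\|x+\lambda y\|$ for every $\lambda$, and it is enough to reconstruct $x$ up to a multiple of $y$.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|rrrrrrrr|r}
 &$Q$&$u$&$d$&$l$&$e$&$x_\phi$&$x_W$&$x_X$&$\|{\bf u}_r\|^2\le$\\\hline
$a_w$&20&14&26&6&12&$-6$&$-12$&$-14$&3.81\\
$a_s$&$-6$&$-24$&$-54$&18&$-30$&$-18$&30&24&9.34\\
$a_t$&$-2$&$-8$&4&6&12&60&$-12$&8&3.72\\
$a_q$&14&$-10$&38&$-42$&$-18$&$-24$&18&$-56$&9.44\\
$a_L$&17&2&32&$-51$&30&$-15$&$-30$&$-2$&7.94\\
$a_R$&$-17$&$-2$&$-32$&51&$-30$&15&30&68&11.2\\
$b_3$&$-14$&10&$-38$&42&18&24&48&56&9.90
\end{tabular}
\end{center}
\caption{\it The vectors $66\,{\bf u}_r$. For ${\bf u}_r$ the combination in the first column equals one and the other six vanish. The norms use the weights $18,9,9,6,3,4,\chi_W,\chi_X$ and eq.~(\ref{chib}).\label{tab}}
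\end{table}

First let $\hat x_\psi=0$ and $\nu_{jh}=0$. Eight variables remain. The seven combinations $a_w,a_s,a_t,a_q,a_L,a_R,b_3$ all vanish on $y$. Table \ref{tab} lists vectors ${\bf u}_r$ dual to them, as one checks by substitution. These vectors and $y$ therefore form a basis.

In the general case $b_j=b_3+\hat e_j-\hat e_3$. Let $\boldsymbol\sigma_j$ be the vector whose only components are $\nu_{jh}=\sigma_{jh}$. Up to a multiple of $y$ we then have
\begin{equation}
x=\sum_{r=w,s,t,q,L,R}a_r{\bf u}_r+b_3\left({\bf u}_3+\boldsymbol\sigma_1+\boldsymbol\sigma_2\right)
+\boldsymbol\rho+\boldsymbol\nu_3+{\bf v}\;.\label{dec}
\end{equation}
The vectors $\boldsymbol\rho$ and $\boldsymbol\nu_3$ have the components $\rho_{jh}$ ($j=1,2$) and $\nu_{3h}$, and
\begin{equation}
{\bf v}=\hat x-\left(\hat t\,{\bf u}_t+\hat e_3{\bf u}_3\right)+\sum_{j=1,2}(\hat e_j-\hat e_3)\,\boldsymbol\sigma_j\;.
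\end{equation}
Since $\|\boldsymbol\sigma_1+\boldsymbol\sigma_2\|^2\le4\times0.608<2.44$, the vector multiplying $b_3$ has a squared norm of at most $12.34$.

The three parts of ${\bf v}$ are mutually orthogonal. An expectation value of a traceless $3\times3$ matrix $\hat x$ is at most $(\frac23\tr\hat x^2)^{1/2}$ in modulus. This gives
\begin{gather}
\hat t^{\,2}\le\tfrac13\left(6\tr\hat x_Q^2+3\tr\hat x_u^2\right),\qquad
\hat e_3^2\le\tfrac23\tr\hat x_e^2\;.
\end{gather}
In addition $(\hat e_j-\hat e_3)^2\le2\tr\hat x_e^2$. By the Cauchy-Schwarz inequality,
\begin{equation}
\|{\bf v}\|^2\le\left(1+\tfrac13\,3.72+\tfrac23\,9.90+2\times2.44\right)f^2\le13.8\,f^2\;.
\end{equation}

Every term of eq.~(\ref{dec}) thus has a norm of at most $\sqrt{R}\,|a|$, where $a$ is a quantity that enters $D_0$ as $Ca^2$. For $\boldsymbol\rho$ and $\boldsymbol\nu_3$, $a^2$ is the sum of the squared components, and $R=0.608$ and $0.17$ respectively. Hence
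\begin{equation}
\|x\|^2\le\Big(\sum\sqrt R\,|a|\Big)^2\le D_0\sum\frac RC\;.
\end{equation}
Inserting the coefficients and rounding upwards, we find
\begin{gather}
D_0\ge\Gamma\,\|x\|^2\;,\nonumber\\
\frac1\Gamma=\frac{3.81}{C_w}+\frac{9.34}{C_s}+\frac{3.72}{C_t}
+\frac{6.4}{\omega_3}+\frac{0.5}{\omega_W}+\frac{0.3}{\omega_X}+\frac{2.3}{\omega_F}\;.\label{Gamma}
\end{gather}
The rate $\Gamma$ depends neither on $m_D$ nor on any mixing angle or phase.

\subsection{Decay of the initial asymmetries}
It remains to bound the last term of eq.~(\ref{lyap}), which arises because the heavy particles become rare. Put $\eta=48\pi T/(g_R^2M_0)$. By eq.~(\ref{ass}), $\eta<10^{-3}$ and $\Phi>0.32$. Eq.~(\ref{chi}) then gives
\begin{equation}
-\dot\chi_W=6\eta\,\omega_W\;,\qquad-\dot\chi_X\le18\eta\,\omega_X\;,\qquad-\dot\chi_3\le2.1\eta\,\omega_3\;.
\end{equation}
The norm contains $9u^2+9d^2$ and $6l^2+18Q^2$, so
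\begin{equation}
\tfrac12x_W^2\le a_q^2+(u-d)^2\le a_q^2+\tfrac29\|x\|^2\;,\qquad
\tfrac12x_X^2\le a_L^2+\tfrac29\|x\|^2\;.
\end{equation}
The resulting terms in $a_q^2$, $a_L^2$ and $\nu_{3h}^2$ are smaller than the one percent which we left out of $D_0$. For $N_1$ and $N_2$ we subtract the contribution (\ref{yuk}), which has not been used so far. This leaves
\begin{equation}
\chi_j\,\frac{\K_1(z_j)}{\K_2(z_j)}\,H\left(\frac{z_j}2-k_jz_j^2\right)\sum_h\nu_{jh}^2\;.
\end{equation}
Using $\K_1<\K_2$ and writing $(\cdot)_+$ for the positive part, we arrive at
\begin{equation}
\frac{\dd}{\dd t}\ln\|x\|\le-\Gamma-\frac29\left(\dot\chi_W+\dot\chi_X\right)
+H\sum_{j=1,2}\left(\frac{z_j}2-k_jz_j^2\right)_+\;.
\end{equation}
The second term integrates to at most $\frac29(1.01+3.03)<0.9$. In the third we use $H\dd t=\dd z_j/z_j$ and $\int_0^\infty(\frac12-kz)_+\dd z=1/(8k)$. This proves the following statement.

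\medskip\noindent
{\it Under the conditions (\ref{ass}), for any $m_D$ and any $T\le T_i$, the difference of two solutions obeys}
\begin{equation}
\|x(T)\|\le\|x(T_i)\|\exp\left[0.9+\sum_{j=1,2}\min\left(\frac1{8k_j},\frac{M_j}{2T}\right)-\Lambda\right],
\qquad\Lambda=\int_T^{T_i}\frac{\Gamma}{H}\,\frac{\dd T'}{T'}\;.\label{thm}
\end{equation}

\medskip
After the heavy particles have disappeared, $B-L$ is carried by standard model fields alone. Let $\beta$ be the vector of their $B-L$ charges. In the metric (\ref{norm}) one has $\|\beta\|^2=13$, $\|y\|^2=11$ and $\langle\beta,y\rangle=8$. The part of $\beta$ orthogonal to $y$ thus has the squared norm $79/11$, and
\begin{equation}
|\Delta Y_{B-L}|=\frac{T^3}{6s}\,|\langle\beta,x\rangle|
\le\frac{T^3}{6s}\sqrt{\frac{79}{11}}\;\|x\|\le10^{-2}\,\|x\|\;.\label{conv}
\end{equation}

At most one of $k_1$ and $k_2$ can be small. Let $m_1\le m_2\le m_3$ be the light neutrino masses. Removing the rank one contribution of $N_3$ from the seesaw matrix leaves a matrix whose singular values add up to at least $m_1+m_2$, by interlacing. That matrix is a sum of two rank one terms with singular values $\tilde m_1$ and $\tilde m_2$. Hence $\tilde m_1+\tilde m_2\ge m_1+m_2\ge8.6\,$meV, and
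\begin{equation}
\frac1{8k_1}+\frac1{8k_2}\le1.3\qquad\mbox{for}\quad k_1,k_2\ge0.1\;.\label{ksum}
\end{equation}
For smaller $k_1$ one can stop eq.~(\ref{thm}) at $T=M_1$, where $N_1$ adds only $1/2$ to the exponent. The state in which leptogenesis begins is then still fixed.

\subsection{Constraints on the parameters}\label{params}
To evaluate $\Lambda$ we choose
\begin{equation}
M_W=\tfrac34M_3\;,\qquad M_W\le M_X\le M_3\;,\qquad T_i=\tfrac14M_3\;,
\end{equation}
and we take two family bosons with masses between $M_3/2$ and $M_3$. The condition on $M_X$ holds for breaking by $(10,1,3)$ scalars, which gives $M_X/M_W=g_4/g_R\approx1.31$.

The lattice result for weak sphalerons is $\Gamma_{ws}=(18\pm3)\,\alpha_2^5T^4$ \cite{drt}, and we use the central value. For strong sphalerons we use $\Gamma_{ss}=100\,\alpha_3^5T^4$, which is below the result of \cite{mt}. For $T\le4\times10^{10}\GeV$ one has $\alpha_2\ge1/40$ and $\alpha_3\ge1/33$. With the conservative value $C_t=10^{-3}\,T$ (cf.\ \cite{demy}), the first three terms of eq.~(\ref{Gamma}) add up to at most
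\begin{equation}
\left(8.03+1.36+0.04\right)\times10^5/T<9.5\times10^5/T\;.
\end{equation}

Now let $z=M_3/T\ge4$. The function $z^3\K_1(z)$ has a single maximum, near $z=2.4$, and it is larger at $z=2$ than at $z=4$. Therefore $\omega_W$, $\omega_X$ and $\omega_F$ are all at least
\begin{equation}
\omega=4.64\times10^{-4}\,T\,z^3\K_1(z)\;.
\end{equation}
Since $\Phi=0.723$, we also have $\omega_3\ge1.08\,\omega$. It follows that
\begin{equation}
\Gamma\ge\frac{T\,F(z)}{9.5\times10^5}\;,\qquad
F(z)=\left(1+\frac{0.021}{z^3\K_1(z)}\right)^{-1}.\label{F}
\end{equation}
The function $F$ decreases for $z\ge4$. Its values at $z=5,6,\dots,14$ exceed
\[
0.96,\ 0.93,\ 0.88,\ 0.79,\ 0.65,\ 0.47,\ 0.29,\ 0.15,\ 0.07,\ 0.03\;,
\]
so that $\int_4^{14}F\,\dd z>5.2$. For $T\le M_3/14$ we obtain
\begin{equation}
\Lambda\ge\frac{5.2\,M_0}{9.5\times10^5\,M_3}>\frac{3.8\times10^{12}\GeV}{M_3}\;.\label{Lam}
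\end{equation}

Eqs.~(\ref{thm}), (\ref{conv}), (\ref{ksum}) and (\ref{Lam}) together give the bound (\ref{main}). For $\|x(T_i)\|\le1$ it reads
\begin{equation}
|\Delta Y_{B-L}|\le\left\{\begin{array}{l@{\qquad}l}
5\times10^{-12}&\mbox{for }M_3=1.6\times10^{11}\GeV\;,\\[1ex]
3\times10^{-18}&\mbox{for }M_3=10^{11}\GeV\;.
\end{array}\right.\label{num}
\end{equation}
The first number is two percent of the observed asymmetry. The lattice error on $\Gamma_{ws}$ is an uncertainty of about 15\% in $\Lambda$, and can be compensated by a corresponding change of $M_3$.

The restriction to small $\nu_{jh}$ is a mild one. The reactions (\ref{N12}) are linear in the neutrino abundance, and their rate at $T_i$ exceeds $10^4H$. Even a vanishing initial abundance is brought into the linear regime in a small fraction of a Hubble time.

The rate (\ref{F}) is close to the largest possible one. Consider any extension of the standard model in which only weak sphalerons violate baryon number. Let $x$ be the vector of baryon numbers, made orthogonal to $y$. It has $a_w=1$ and contributes to no other term of $D$. Its standard model components alone give $\|x\|^2\ge4-2^2/11=40/11$. In any such theory, therefore,
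\begin{equation}
\min_x\frac{D}{\|x\|^2}\le\frac{11}{40}\,C_w=1.3\times10^{-6}\,T\;.
\end{equation}
For $4\le z\le7$ our lower bound (\ref{F}) reaches at least 70\% of this limit. Adding further interactions which conserve baryon number could improve the slowest rate only slightly at these temperatures.

\subsection{Physical mass matrices}
The gauge bosons must not destroy the asymmetry which $N_1$ generates afterwards. We check this in an example. Unlike the bounds above, this subsection is an estimate. We take
\begin{equation}
(M_1,M_2,M_3)=(1.5\times10^9,\ 1.5\times10^{10},\ 1.6\times10^{11})\GeV\;,\qquad
M_W=1.2\times10^{11}\GeV\;.
\end{equation}
In the parametrization of \cite{ci}, with the lepton mixing matrix $U$, we choose
\begin{gather}
(m_D)_{\alpha1}=\sqrt{M_1m_3}\,\sin\theta\;U_{\alpha3}\;,\qquad
(m_D)_{\alpha2}=\sqrt{M_2m_2}\;U_{\alpha2}\;,\nonumber\\
(m_D)_{\alpha3}=\sqrt{M_3m_3}\,\cos\theta\;U_{\alpha3}\;.
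\end{gather}
This reproduces the oscillation data with $m_1=0$ and $m_3=0.05\eV$. For $\sin^2\theta=\pm2.2\times10^{-3}\,i$ one finds $k_1=0.1$ and $k_2\approx8$, so the first line of eq.~(\ref{num}) applies.

The $CP$ asymmetry of $N_2$ vanishes, and $N_3$ decays almost entirely through gauge interactions. The asymmetry of $N_1$ saturates the bound of \cite{di},
\begin{equation}
|\varepsilon_1|=\frac{3M_1m_3}{16\pi v^2}=1.5\times10^{-7}\;,\qquad v=174\GeV\;.
\end{equation}
Its sign is set by that of $\sin^2\theta$.

At $T\sim M_1$ the exchange of $W$ and $X$ is a contact interaction of strength $c=g_R^2/2M_W^2=g_4^2/2M_X^2$. One four-fermion operator, summed over its crossed channels, removes an $N_1$ of energy $E$ and momentum $p$ at the rate
\begin{equation}
\frac{c^2}{4\pi^3}\left[2M_1^2T^3+10\,T^4\left(E+\frac{p^2}{3E}\right)\right].
\end{equation}
Eq.~(\ref{lag}) gives nine such operators from $W$ and 27 from $X$. Three pairs of them interfere, so the total weight is at most 42.

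We take the Majorana matrix to be real in the family basis. Then $N_1$ has no diagonal coupling to the family bosons, and pair annihilation is slower than these scatterings by an order of magnitude. Three-body decays have a branching ratio below one percent.

With $z=M_1/T$, the thermal averages are $\langle E\rangle\le M_1+3T$ and $\langle p^2/3E\rangle=T$. The number of gauge scatterings which an $N_1$ would undergo after the time $z$ is therefore at most
\begin{equation}
\tau(z)=s_0\left(\frac1z+\frac5{2z^2}+\frac{20}{3z^3}\right),\qquad
s_0=\frac{21\,c^2M_1^3M_0}{\pi^3}=0.102\;.
\end{equation}
Between $z$ and $z+\dd z$ a fraction $\frac12z^2\K_1(z)\,\dd z$ of the initial neutrinos leaves the equilibrium population. The fraction which ends in a Yukawa decay is thus at least
\begin{equation}
\int_1^\infty\tfrac12z^2\K_1(z)\,\mathrm{e}^{-\tau(z)}\,\dd z>0.59\;.
\end{equation}
The last inequality follows by evaluating $\tau$ at the left ends of the intervals with boundaries $1,\,1.5,\,2,\,3,\,\infty$.

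Inverse decays reduce the asymmetry by no more than about $\exp(-3\pi k_1/8)=0.89$ \cite{bdp}. We neglect the washout by gauge scatterings, because most decays occur at $z>3$, where $\tau<0.09$. With the thermal abundance $Y_{N_1}=3.9\times10^{-3}$ we find
\begin{equation}
Y_{B-L}\approx0.59\times0.89\times|\varepsilon_1|\,Y_{N_1}\approx3\times10^{-10}\;.
\end{equation}
This is the required size, although the margin is small. A lighter $W$ improves the erasure but dilutes the asymmetry. For hierarchical neutrinos the two requirements thus point to $M_W$ near $10^{11}\GeV$.

\section{Conclusions}
We have shown that gauge interactions can make the baryon asymmetry independent of the initial heavy neutrino abundances and of all initial flavour and chiral asymmetries at once. This requires a larger gauge group than that of ref.~\cite{pl}. The decays of $N_3$ into $W$ bosons remove $B-L$, the leptoquarks connect leptons to quarks, and the family bosons remove the flavour asymmetries.

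The bound (\ref{thm}) holds with finite reaction rates and for any Dirac mass matrix. It covers hierarchical, $N_1$-dominated leptogenesis with weak washout and a massless lightest neutrino, which cannot be made independent of the initial conditions in the minimal seesaw model. The rate of erasure is close to the limit set by weak sphalerons. For $M_W=1.2\times10^{11}\GeV$ the required temperature is $4\times10^{10}\GeV$, so the Pati-Salam symmetry need not be restored after inflation.

The bound is proved within the linearized Boltzmann equations. It does not apply to asymmetries stored outside the plasma considered here, for instance in hypermagnetic fields \cite{js} or in long-lived scalars \cite{fmp}. The generated asymmetry has been estimated for one example only, and mapping the full allowed range of $M_1$ and $M_W$ will require a numerical solution.

\end{document}
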